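\documentclass[preprint]{elsarticle}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\pr}{\mathsf P}
\newcommand{\Q}{\mathsf Q}
\newcommand{\E}{\mathsf E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}
\begin{frontmatter}
\title{Random variables and processes as integrals with respect to an arbitrary continuous process}
\author{Claude}
\date{Autonomous unpublished manuscript}

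\begin{abstract}
We determine the continuous integrators for which Dudley's representation theorem holds. All random variables are improper pathwise integrals of adapted processes exactly when the integrator keeps moving until the terminal time. They are proper integrals of continuous, arbitrarily small integrands exactly when no absolutely continuous change of measure makes the integrator a semimartingale near that time. If the latter holds on every time interval, and only then, every continuous adapted process starting from zero is an indefinite forward integral. For fractional Brownian motion with $H\ne1/2$, the dyadic Riemann sums in these representations converge almost surely. Consequences are drawn for Gaussian processes, for hedging and for the zero integral problem.
\end{abstract}

\begin{keyword}
integral representation \sep Bichteler--Dellacherie theorem \sep pathwise integral \sep forward integral \sep fractional Brownian motion \sep replication
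\MSC[2020] 60H05 \sep 60G48 \sep 60G22 \sep 91G10
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $(\Omega,\F,\mathbb F,\pr)$ be a stochastic basis on $[0,1]$ satisfying the usual conditions, with $\F=\F_1=\sigma(\bigcup_{t<1}\F_t)$, and let $X$ be an adapted process with continuous paths. We ask for which $X$ every random variable $\xi$, or even every continuous adapted process $Y$ with $Y_0=0$, can be written as
$$
\xi=\int_0^1\psi_s\,dX_s,\qquad\text{respectively}\qquad Y_t=\int_0^t\psi_s\,dX_s,\quad t\in[0,1],
$$
with an adapted integrand $\psi$.

For the Wiener process, the first representation is due to Dudley \cite{dudley}; see \cite{esy} for larger filtrations. Mishura, Shevchenko and Valkeila \cite{msv} took up the case of fractional Brownian motion $B^H$ with $H>1/2$. They obtained an improper integral for every $\xi$, and a proper one when $\xi$ is the end point of an adapted H\"older process. Their results were extended to other Gaussian processes \cite{viitasaari}, to integrands continuous on $[0,1)$ \cite{sv1}, and to integrators which are H\"older continuous of order above $1/2$ and satisfy a small ball estimate \cite{sv2,ms}. The condition on $\xi$ was weakened to a logarithmic one in \cite{ss}. For the sum of $B^H$ and a Wiener process, all $\xi$ are represented in \cite{sv2}, with unbounded integrands. All these works give sufficient conditions on the integrator.

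Here we find necessary and sufficient conditions in the class of all continuous processes. Call $X$ \emph{wild} on an interval if it is not a semimartingale there under any probability measure $\Q\ll\pr$. We prove the following.
\begin{enumerate}
\item Every $\xi$ is an improper Riemann--Stieltjes integral if and only if $X$ is almost surely non-constant on each $[a,1]$ (Theorem~\ref{thm:improper}).
\item Every $\xi$ is a proper integral of an integrand continuous on $[0,1]$ if and only if $X$ is wild on each $[a,1]$ (Theorem~\ref{thm:proper}). The integrand can be taken arbitrarily small, and a lower bound on $\xi$ can be respected at all times.
\item Every $Y$ is an indefinite integral of a continuous integrand if and only if $X$ is wild on every interval (Theorem~\ref{thm:process}). The integrand can be taken uniformly close to any continuous adapted process given in advance.
\end{enumerate}
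For necessity in the first two statements one has to exclude trivial situations, such as all information being known before time $1$. The proper integrals are limits in probability of Riemann sums, rather than the fractional integrals of \cite{msv}. In the second statement all partitions by stopping times are allowed. In the third one their number of points is limited in terms of their mesh, and some such restriction is unavoidable (Theorem~\ref{thm:zero}). For a class of integrators including $B^H$ with any $H\neq 1/2$, the dyadic Riemann sums converge almost surely (Theorem~\ref{thm:as}). Thus the function $t$, or any adapted Wiener process, is a pathwise integral with respect to $B^H$.

These results complement the Bichteler--Dellacherie theorem. By that theorem, a process which is not a semimartingale has an unbounded set of elementary integrals; see \cite{ds,kp,bsv} for financial versions and \cite{bs} for a version with Riemann sums. We show that for a wild process the integrals of small integrands take every possible value exactly.

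The proofs rest on one construction, which replaces both the It\^o formula and the small ball estimates. It produces a strategy whose gain dominates all of its own Riemann sums, up to a martingale term of lower order. We use the value of a Dynkin game \cite{neveu} in a thin band around $X$; such games were used in \cite{km} to place a semimartingale between bid and ask prices. Approaching $\xi$ through successive adapted approximations is the scheme of \cite{dudley,msv}, and closing each position continuously, with the error corrected at the next step, comes from \cite{sv1}. The iteration over separated scales in Theorem~\ref{thm:process} is in the spirit of Nash \cite{nash}.

Section 2 fixes the notions of integral. Section 3 contains the auxiliary construction and the representation theorems. Section 4 is devoted to examples, to hedging and to the zero integral problem.

\section{Preliminaries}

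For a process $Z$ we put $Z^*=\sup_{t\le1}|Z_t|$ and denote by $\Var Z$ its total variation on $[0,1]$. The modulus of continuity of $X$ is $w(\delta)=\sup_{|t-s|\le\delta}|X_t-X_s|$.

If $G$ is right-continuous and of finite variation, the Riemann--Stieltjes integral $(G\cdot X)_t=\int_0^tG\,dX$ exists for every path. Integration by parts gives
\begin{equation}\label{eq:basic}
\Big|\int_s^tG\,dX-G_s(X_t-X_s)\Big|\le\Var_{[s,t]}G\;\osc_{[s,t]}X.
\end{equation}

A \emph{partition} $\pi$ is a sequence of stopping times $0=\tau_0\le\tau_1\le\cdots$ which, for each $\omega$, equals $1$ from some index on. Its mesh is $|\pi|=\max_i(\tau_{i+1}-\tau_i)$. The dyadic partition with step $2^{-j}$ is denoted by $\pi_j$. A \emph{step integrand} is a process $\sum_i\gamma_i\ind{[\tau_i,\tau_{i+1})}$ with $\F_{\tau_i}$-measurable $\gamma_i$. For a continuous adapted $\psi$, let $\psi^\pi$ be the step integrand with $\gamma_i=\psi_{\tau_i}$, and let
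$$
S^\pi_t(\psi)=(\psi^\pi\cdot X)_t=\sum_i\psi_{\tau_i}(X_{\tau_{i+1}\wedge t}-X_{\tau_i\wedge t}).
$$
If $\psi$ has finite variation, then by \eqref{eq:basic}
\begin{equation}\label{eq:sums}
(S^\pi(\psi)-\psi\cdot X)^*\le w(|\pi|)\Var\psi.
\end{equation}

\begin{definition}
A continuous adapted process $\psi$ is \emph{Riemann integrable} if there is a continuous adapted process $I$ such that $(S^\pi(\psi)-I)^*\to0$ in probability along every sequence of partitions whose mesh tends to zero in probability. We then write $I_t=\int_0^t\psi\,dX$.
\end{definition}

This is the It\^o integral when $X$ is a semimartingale, and the Riemann--Stieltjes integral when the latter exists pathwise.

\begin{definition}
The process $X$ is \emph{wild on $[a,b]$} if there is no probability measure $\Q\ll\pr$ under which $\set{X_t,t\in[a,b]}$ is an $\mathbb F$-semimartingale. It is \emph{wild at $1$} if it is wild on $[a,1]$ for all $a<1$, and \emph{everywhere wild} if it is wild on $[a,b]$ for all $a<b$.
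\end{definition}

We use the following classical facts, see \cite[Chapters II and III]{protter} and \cite{bs}. The process $X$ is a semimartingale on $[a,b]$ if and only if the integrals $\int_a^bG\,dX$ of step integrands with $|G|\le1$ are bounded in probability, and non-random partitions suffice for this (Bichteler--Dellacherie). It is a semimartingale if it is integrable and the sums $\sum_i\E\,|\E[X_{t_{i+1}}-X_{t_i}\mid\F_{t_i}]|$ are bounded over the non-random partitions of $[a,b]$ (Rao). The semimartingale property survives an absolutely continuous change of measure. In particular, in the definition of wildness it is enough to consider $\Q=\pr(\cdot\mid A)$.

\begin{remark}
The measures under which $X$ is a semimartingale on $[a,b]$ form a countably convex set \cite[Chapter II]{protter}. By exhaustion, $\Omega$ splits into two events, one of which may be empty: conditionally on the first, $X$ is a semimartingale on $[a,b]$, and conditionally on the second it is wild there.
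\end{remark}

In two converse statements we use the following condition, which holds in every Brownian filtration.
\begin{itemize}
\item[(N)] For every $t<1$ there is a random variable $U_t$, uniform on $[0,1]$ and independent of $\F_t$.
\end{itemize}
The representation properties studied below do not change when $\pr$ is replaced by an equivalent measure. So, when constructing integrands, we may suppose that finitely many given random variables are integrable. In all lemmas we assume that $\E X^*<\infty$.

\section{Main results}

\subsection{Auxiliary construction}

Our integrands are assembled from blocks. A \emph{block on $[a,b]$} is a continuous adapted process whose total variation is bounded by a non-random constant, and which vanishes on $[0,a]$ and on $[b',1]$ for some non-random $b'<b$. The product of such a block and a bounded $\F_a$-measurable variable is again a block.

Fix $0\le a<b\le1$, $K\ge1$ and $0<\lambda<b-a$. Put $\sigma_0=a$ and
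\begin{gather*}
\rho=\inf\set{t\ge a:|X_t-X_a|\ge K}\wedge(b-\lambda),\\
\sigma_{k+1}=\inf\set{t\ge\sigma_k:|X_t-X_{\sigma_k}|\ge\lambda}\wedge\rho.
\end{gather*}
By continuity $\sigma_k=\rho$ for large $k$, so we can fix a non-random $m\ge1$ with
\begin{equation}\label{eq:m}
\pr(\sigma_m<\rho)\le\lambda.
\end{equation}
Let $\G_k=\F_{\sigma_k}$ and $x_k=X_{\sigma_k}-X_a$. For sequences we write $\Delta u_k=u_{k+1}-u_k$ and $(g\cdot u)_n=\sum_{0\le k<n}g_k\Delta u_k$. Note that $|x_k|\le K$ and $|\Delta x_k|\le\lambda$.

Set $y_m=x_m$. Going backwards, let $y_k$ be the point of $[x_k-\lambda,x_k+\lambda]$ nearest to $\E[y_{k+1}\mid\G_k]$. Define
$$
e_k=y_k-x_k,\qquad \alpha_k=\E[\Delta y_k\mid\G_k],\qquad M_n=\sum_{k<n}(\Delta y_k-\alpha_k).
$$
Then $M$ is a martingale. Since $|y_{k+1}-x_k|\le2\lambda$, we have $|\alpha_k|\le\lambda$ and $|\Delta M_k|\le4\lambda$. Also $|e_k|\le\lambda$, and
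\begin{equation}\label{eq:touch}
e_k=\lambda\sign\alpha_k\quad\text{whenever }\alpha_k\ne0.
\end{equation}
Put $h_{-1}=1$. For $0\le k<m$, put $h_k=\sign\alpha_k$ if $\alpha_k\ne0$, and $h_k=h_{k-1}$ otherwise. Finally, let
$$
\Gamma_n=\sum_{0\le k<n}\big(|\alpha_k|+\lambda|h_k-h_{k-1}|\big),\qquad Z_n=(h\cdot M)_n+\Gamma_n.
$$
The increment $\Delta\Gamma_k$ is $\G_k$-measurable and lies in $[0,3\lambda]$. Hence $Z$ is a submartingale with $|\Delta Z_k|\le7\lambda$.

For any sequence $g_{-1},g_0,\dots$, summation by parts gives
\begin{equation}\label{eq:abel}
(g\cdot x)_n=(g\cdot M)_n+\sum_{0\le k<n}\big(g_k\alpha_k+(g_k-g_{k-1})e_k\big)+g_{-1}e_0-g_{n-1}e_n.
\end{equation}
For $g=h$ the middle sum equals $\Gamma_n$ by \eqref{eq:touch}. Therefore
\begin{equation}\label{eq:gain}
|(h\cdot x)_n-Z_n|\le2\lambda.
\end{equation}
Thus $h$ earns $\Gamma$, up to a martingale. The first lemma shows that no strategy with comparable turnover earns much more. In it and below, $\nu\le m$ is a stopping time for $(\G_k)$. For a step integrand $G$ we put
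$$
\mu(G)=\max_{n\le\nu}|(g\cdot M)_n|,\qquad\text{where }g_k=G_{\sigma_k}.
$$

\begin{lemma}\label{lem:dom}
Let $G$ be a step integrand with $|G|\le1$. Then
\begin{equation}\label{eq:dom}
\sup_{a\le t\le\sigma_\nu}\Big|\int_a^tG\,dX\Big|\le\Gamma_\nu+\mu(G)+3\lambda\Var G+3\lambda.
\end{equation}
If $\Gamma_\nu\le L+3$ for a constant $L\ge1$, then
\begin{equation}\label{eq:mart}
\E M_\nu^2\le20K^2L,\qquad \big(\E\mu(G)^2\big)^{1/2}\le9K\sqrt L.
\end{equation}
\end{lemma}
\begin{proof}
The oscillation of $X$ on $[\sigma_k,\sigma_{k+1}]$ is at most $2\lambda$. So, by \eqref{eq:basic}, for $t\in[\sigma_n,\sigma_{n+1}]$ the integral $\int_a^tG\,dX$ differs from $(g\cdot x)_n$ by at most $2\lambda\Var G+\lambda$. By \eqref{eq:abel} with $g_{-1}=g_0$,
$$
|(g\cdot x)_n|\le|(g\cdot M)_n|+\Gamma_n+\lambda\Var G+2\lambda.
$$
This proves \eqref{eq:dom}. Next, take expectations in
$$
y_\nu^2-y_0^2=\sum_{k<\nu}\big(2y_k(\alpha_k+\Delta M_k)+(\alpha_k+\Delta M_k)^2\big).
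$$
As $|y_k|\le2K$, we get $\E M_\nu^2\le4K^2+4K\,\E\Gamma_\nu\le20K^2L$. The bound for $\mu(G)$ follows from Doob's inequality.
\end{proof}

Next we make the strategy $h$, stopped at $\nu$, continuous.

\begin{lemma}\label{lem:smooth}
There is a block $\Phi$ on $[a,b]$ with $|\Phi|\le1$ and $\Var\Phi\le2+\Gamma_\nu/\lambda$ which has the following properties.
\begin{itemize}
\item[(a)] Each value of $\Phi\cdot X$ is within $4\lambda$ of one of $Z_0,\dots,Z_\nu$, and $(\Phi\cdot X)_1$ is within $4\lambda$ of $Z_\nu$.
\item[(b)] For every partition $\pi$,
$$
S^\pi(\Phi)^*\le4\Gamma_\nu+\mu(\Phi^\pi)+11\lambda+2X^*.
$$
\end{itemize}
\end{lemma}
\begin{proof}
Let $\kappa=\lambda/(2m+2)$. Put $\chi^k_t=0$ for $t\le\sigma_k$, and
$$
\chi^k_t=1\wedge\kappa^{-1}\big(t-\sigma_k+\osc_{[\sigma_k,t]}X\big),\qquad t\ge\sigma_k.
$$
These processes are continuous, adapted and non-decreasing, and $\chi^k\ge\chi^{k+1}$. Until $\chi^k$ reaches $1$, the process $X$ stays within $\kappa$ of $X_{\sigma_k}$. Integration by parts therefore gives
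\begin{equation}\label{eq:ramp}
|(\chi^k\cdot X)_t-(X_t-X_{\sigma_k\wedge t})|\le\kappa.
\end{equation}
Let $\bar h_k=h_k$ for $0\le k<\nu$, and $\bar h_k=0$ for all other $k$. Define
$$
\Phi=\sum_{k=0}^m(\bar h_k-\bar h_{k-1})\chi^k=\sum_{0\le k<\nu}h_k(\chi^k-\chi^{k+1}).
$$
The first expression shows that $\Phi$ is adapted, that $\Var\Phi\le2m+2$ and that $\Var\Phi\le2+\Gamma_\nu/\lambda$. The second one shows that $|\Phi|\le1$ and that $\Phi$ vanishes from the first time $\sigma'$ at which $\chi^\nu=1$. Since $\sigma'\le b-\lambda+\kappa$, the process $\Phi$ is a block.

By \eqref{eq:ramp}, $(\Phi\cdot X)_t$ is within $\lambda$ of $\sum_{k<\nu}h_k(X_{\sigma_{k+1}\wedge t}-X_{\sigma_k\wedge t})$. Together with \eqref{eq:gain}, this gives (a).

For (b), let $G=\Phi^\pi$. It vanishes on $[0,a]$, and $\Var G\le\Var\Phi$. By \eqref{eq:dom}, up to time $\sigma_\nu$ we have $|G\cdot X|\le4\Gamma_\nu+\mu(G)+9\lambda$. On $[\sigma_\nu,\sigma']$ the integral changes by at most $\kappa(1+\Var G)\le2\lambda$. After $\sigma'$ the process $G$ keeps its value until the next point of $\pi$ and then vanishes, which adds at most $2X^*$.
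\end{proof}

Wildness enters only through the next lemma. The compactness argument in it is related to the one in \cite{bs}.

\begin{lemma}\label{lem:div}
If $X$ is wild on $[a,b]$, then for all $K,L\ge1$
\begin{equation}\label{eq:div}
\pr\Big(\Gamma_m<L,\ \sup_{t\in[a,b]}|X_t-X_a|<K\Big)\to0,\qquad\lambda\to0.
\end{equation}
\end{lemma}
\begin{proof}
Suppose not. By \eqref{eq:m}, there are $c>0$ and $\lambda_j\to0$ for which the events $A_j=\set{\Gamma_m<L,\ \sigma_m=b-\lambda_j}$, constructed with $\lambda=\lambda_j$, have probability at least $c$. Passing to a subsequence, let $\ind{A_j}\to\zeta$ weakly in $L^2$. Then $0\le\zeta\le1$, $\E\zeta\ge c$, and $\E[\ind{A_j}V]\to\E[\zeta V]$ for every integrable $V$.

Let $G$ be a step integrand on a finite non-random partition, with $|G|\le1$. Apply Lemma~\ref{lem:dom} with $\nu=\min\set{n:\Gamma_n\ge L}\wedge m$. We have $\Gamma_\nu\le L+3$, and $\nu=m$ on $A_j$. Hence
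$$
\E\Big[\ind{A_j}\Big|\int_a^{b-\lambda_j}G\,dX\Big|\Big]\le L+9K\sqrt L+o(1).
$$
By \eqref{eq:basic}, the integral over $[b-\lambda_j,b]$ tends to zero in $L^1$. Consequently $\E[\zeta\,|\int_a^bG\,dX|]\le L+9K\sqrt L$.

Let $d\Q=\zeta\,d\pr/\E\zeta$. Given a partition $(t_i)$ of $[a,b]$, take $G$ equal on $[t_i,t_{i+1})$ to the sign of $\E_\Q[X_{t_{i+1}}-X_{t_i}\mid\F_{t_i}]$. The last bound shows that Rao's condition holds under $\Q$. So $X$ is a $\Q$-semimartingale on $[a,b]$, a contradiction.
\end{proof}

\subsection{Any integrator which keeps moving gives improper representations}

\begin{lemma}\label{lem:improper}
Let $X$ be almost surely non-constant on $[a,1]$, and let $p,\eps\in(0,1)$. There is a block $\phi$ on $[a,1]$ with
$$
(\phi\cdot X)^*\le3/p,\qquad\pr\big(|(\phi\cdot X)_1-1|>\eps\big)\le4p.
$$
\end{lemma}
\begin{proof}
Take $b=K=1$, $\theta\in(0,1)$ and $\lambda\le p\wedge(\eps\theta/11)$. Let $\nu$ be the first $n$ with $Z_n\notin(-\theta/p,\theta)$, or $m$ if there is none. Then $-2\theta/p\le Z_n\le2\theta$ for $n\le\nu$. Since $\E Z_\nu=\E\Gamma_\nu\ge0$, we obtain
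$$
\E\Gamma_\nu\le2\theta,\qquad\pr(Z_\nu\le-\theta/p)\le2p.
$$
Expanding $Z_\nu^2$ as we did $y_\nu^2$ gives $\E M_\nu^2\le\E Z_\nu^2+2(\theta/p)\E\Gamma_\nu\le8\theta^2/p^2$. As $|x_n|\le|M_n|+\Gamma_n+2\lambda$, it follows that $\E\max_{n\le\nu}|x_n|\le9\theta/p$.

Let $A$ be the event that $\sigma_m=\rho$ and $Z$ never leaves $(-\theta/p,\theta)$. On $A$, the variable $\Xi_\lambda=\sup_{t\in[a,\rho]}|X_t-X_a|$ is at most $\max_{n\le\nu}|x_n|+\lambda$. Therefore
$$
\pr(A)\le\pr(\Xi_\lambda\le\sqrt\theta)+10\sqrt\theta/p.
$$
As $\lambda\to0$, $\Xi_\lambda$ increases to an almost surely positive limit. Choosing first $\theta$ and then $\lambda$ small, we get $\pr(A)\le p$. In view of \eqref{eq:m}, $Z_\nu\in[\theta,\theta+7\lambda]$ with probability at least $1-4p$. By Lemma~\ref{lem:smooth}(a), the block $\phi=\Phi/\theta$ has the required properties.
\end{proof}

\begin{theorem}\label{thm:improper}
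The following statements are equivalent.
\begin{itemize}
\item[(i)] For every $a<1$, the process $X$ is almost surely non-constant on $[a,1]$.
\item[(ii)] For every random variable $\xi$ and every $a<1$ there is an adapted process $\psi$, continuous and of locally bounded variation on $[0,1)$, which vanishes on $[0,a]$ and satisfies $\lim_{t\to1-}\int_0^t\psi\,dX=\xi$ a.s.
\end{itemize}
Under \textup{(N)}, the equivalence remains true if $\psi$ is not required to vanish on $[0,a]$.
\end{theorem}
\begin{proof}
Assume (i). By truncation and martingale convergence, there are $s_n<1$ and bounded $\F_{s_n}$-measurable $\xi_n$ with
\begin{equation}\label{eq:xin}
\pr(|\xi-\xi_n|>4^{-n})\le2^{-n}.
\end{equation}
We construct $\psi$ and $I=\psi\cdot X$ recursively. Set $t_1=a\vee s_1$ and $\psi=0$ on $[0,t_1]$. Suppose that $\psi$ is defined on $[0,t_n]$, where $s_n\le t_n<1$, and that $I_{t_n}$ is bounded. Put $\eta_n=\xi_n-I_{t_n}$ and choose a block $\phi^n$ on $[t_n,1]$. Take $t_{n+1}<1$, not less than $s_{n+1}$ and $(1+t_n)/2$, such that $\phi^n$ vanishes on $[t_{n+1},1]$. Set $\psi=\eta_n\phi^n$ on $[t_n,t_{n+1}]$. Then
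\begin{equation}\label{eq:rec}
I_{t_{n+1}}-\xi_n=\eta_n\big((\phi^n\cdot X)_1-1\big).
\end{equation}

We take $\phi^n$ from Lemma~\ref{lem:improper} with $p=2^{-n}$ and $\eps=4^{-n}/(2+\|\eta_n\|_\infty)$. By the Borel--Cantelli lemma, almost surely $|I_{t_{n+1}}-\xi_n|\le4^{-n}$ and $|\xi-\xi_n|\le4^{-n}$ for large $n$. Hence $I_{t_n}\to\xi$ and $\eta_n=O(4^{-n})$. On $[t_n,t_{n+1}]$ we have $|I_t-I_{t_n}|\le3\cdot2^n|\eta_n|\to0$. This proves (ii).

Conversely, suppose that $X$ is constant on $[a,1]$ on an event of positive probability. On this event every improper integral equals the $\F_a$-measurable variable $\int_0^a\psi\,dX$. So (ii) fails for $\xi=1$, and under (N) the variable $U_a$ has no representation at all.
\end{proof}

\subsection{Which integrators give proper representations}

For a wild integrator the blocks can be chosen much better: they are small, their gain stays essentially between $0$ and $1$, and all their Riemann sums are under control.

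\begin{lemma}\label{lem:block}
Let $X$ be wild on $[a,b]$ and $\eps\in(0,1)$. There is a block $\phi$ on $[a,b]$ such that
$$
|\phi|\le\eps,\qquad-\eps\le\phi\cdot X\le1+\eps,\qquad\E|(\phi\cdot X)_1-1|\le\eps,
$$
and, for every partition $\pi$,
\begin{equation}\label{eq:block}
\E\big(S^\pi(\phi)^*-4\big)^+\le\eps.
\end{equation}
\end{lemma}
\begin{proof}
Choose $K$ with $\pr(\sup_{t\in[a,b]}|X_t-X_a|\ge K)\le\eps/4$. For $L\ge1$, let $\nu$ be the first $n$ at which $\Gamma_n\ge L$ or $|(h\cdot M)_n|\ge L^{3/4}$, or $m$ if there is none. Then $\Gamma_\nu\le L+3$, and $|(h\cdot M)_n|\le L^{3/4}+4$ for $n\le\nu$.

Put $\phi=\Phi/L$ and $\delta_L=(L^{3/4}+11)/L$. By Lemma~\ref{lem:smooth}(a), the process $\phi\cdot X$ stays in $[-\delta_L,1+\delta_L]$, and $|(\phi\cdot X)_1-1|\le\delta_L$ on $\set{\Gamma_\nu\ge L}$. By \eqref{eq:mart} and Chebyshev's inequality,
$$
\E|(\phi\cdot X)_1-1|\le\delta_L+\pr(\Gamma_\nu<L)\le\delta_L+20K^2L^{-1/2}+\pr(\Gamma_m<L).
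$$
By Lemma~\ref{lem:smooth}(b),
\begin{equation}\label{eq:excess}
\big(S^\pi(\phi)^*-4\big)^+\le\big(\mu(\Phi^\pi)+23+2X^*\big)/L,
\end{equation}
and $\E\mu(\Phi^\pi)\le9K\sqrt L$. It remains to take $L$ large and then, using \eqref{eq:div}, to take $\lambda$ so small that $\pr(\Gamma_m<L)\le\eps/2$.
\end{proof}

\begin{theorem}\label{thm:proper}
The following statements are equivalent.
\begin{itemize}
\item[(i)] The process $X$ is wild at $1$.
\item[(ii)] For every random variable $\xi$, every $a<1$ and every $\eps\in(0,1)$ there is a continuous adapted Riemann integrable process $\psi$ on $[0,1]$, vanishing on $[0,a]$, such that
$$
|\psi|\le\eps\qquad\text{and}\qquad\int_0^1\psi\,dX=\xi\quad\text{a.s.}
$$
\end{itemize}
Under \textup{(N)}, they are also equivalent to the following one.
\begin{itemize}
\item[(iii)] Every random variable is the integral over $[0,1]$ of some continuous adapted Riemann integrable process.
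\end{itemize}
In \textup{(ii)}, $\psi$ can be chosen of locally bounded variation on $[0,1)$. If $\xi\ge-v$ for a constant $v>0$, one can also achieve that $\int_0^t\psi\,dX\ge-v$ for all $t$.
\end{theorem}
\begin{proof}
\emph{Step 1. \textup{(i)} implies \textup{(ii)}.} Take $\xi_n$ as in \eqref{eq:xin}. If $\xi\ge-v$, assume without loss of generality that $\eps\le v$, and replace $\xi_n$ by $\xi_n\vee(2^{1-n}\eps-v)$. In either case $\sum_n|\xi-\xi_n|<\infty$ a.s.

Run the recursion from the proof of Theorem~\ref{thm:improper}, now taking $\phi^n$ from Lemma~\ref{lem:block} with the parameter $2^{-n}\eps/(1+\|\eta_n\|_\infty)$. Then $|\psi|\le2^{-n}\eps$ on $[t_n,t_{n+1}]$, so $\psi$ is continuous on $[0,1]$ if we put $\psi_1=0$. By \eqref{eq:rec}, $\E|I_{t_{n+1}}-\xi_n|\le2^{-n}$. It follows that $I_{t_n}\to\xi$ and
$$
\sum_n|\eta_n|<\infty\quad\text{a.s.}
$$
Thus the series $I=\sum_n\eta_n\,\phi^n\cdot X$ converges uniformly on $[0,1]$, and $I_1=\xi$.

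On $[t_n,t_{n+1}]$ the process $I$ stays within $2^{-n}\eps$ of the segment joining $I_{t_n}$ and $\xi_n$. When $\xi\ge-v$, induction gives $I\ge2^{-n}\eps-v$ on this interval.

To check Riemann integrability, put $R_n^\pi=|\eta_n|(S^\pi(\phi^n)^*-4)^+$, so that $\E R_n^\pi\le2^{-n}$. Since $(\phi^n\cdot X)^*\le2$, inequality \eqref{eq:sums} gives, for every $N$,
\begin{equation}\label{eq:final1}
(S^\pi(\psi)-I)^*\le w(|\pi|)\sum_{n\le N}|\eta_n|\Var\phi^n+6\sum_{n>N}|\eta_n|+\sum_{n>N}R_n^\pi.
\end{equation}
For large $N$ the last two terms are small in probability, uniformly in $\pi$. For fixed $N$ the first one tends to zero with the mesh.

\emph{Step 2. \textup{(ii)} implies \textup{(i)}.} Let $X$ be a semimartingale on $[a,1]$ under $\Q=\pr(\cdot\mid A)$. Then the Riemann integrals over $[a,1]$ are It\^o integrals under $\Q$. If $|\psi|\le\eps$ and $\eps\to0$, they tend to zero in $\Q$-probability. So (ii) fails for $\xi=1$.

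\emph{Step 3. Under \textup{(N)}, \textup{(iii)} implies \textup{(i)}.} In the situation of Step 2, let $W$ and $V$ be the local martingale part and the finite variation part of $X$ on $[a,1]$ under $\Q$. Choose recursively $t_n\uparrow1$, $t_n>a$, and $\F_{t_{n+1}}$-measurable $\zeta_n\in[0,1]$ so that, in $\Q$-probability,
$$
\zeta_n-U_{t_n}\to0,\qquad n!\,\big((\langle W\rangle_1-\langle W\rangle_{t_n})^{1/2}+\Var_{[t_n,1]}V\big)\to0.
$$
This is possible because each requirement only asks that the next time point be close enough to $1$.

Suppose that $\xi=\sum_{n\ge1}\zeta_n/n!$ equals $I_1$, where $I=\int_0^\cdot\psi\,dX$ and $\psi$ is continuous. Since $\psi^*<\infty$, we have $n!(\xi-I_{t_n})\to0$ in $\Q$-probability. The variables $T_n=n!\,(I_{t_n}-\sum_{j<n}\zeta_j/j!)$ are $\F_{t_n}$-measurable, and
$$
|\zeta_n-T_n|\le n!\,|\xi-I_{t_n}|+1/n.
$$
Hence $U_{t_n}-T_n\to0$ in $\Q$-probability. But independence gives $\Q(|U_{t_n}-T_n|\le\delta)\le2\delta/\pr(A)$ for all $\delta>0$, a contradiction. The implication from (ii) to (iii) is trivial.
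\end{proof}

\subsection{Any continuous process is an integral with respect to a wild one}

We now prescribe the whole path of the integral. The point of the next lemma is that the constant $C$ does not depend on $\eps$.

\begin{lemma}\label{lem:track}
Let $X$ be everywhere wild, let $D$ be a continuous adapted process with $D_0=0$ and $\E D^*<\infty$, and let $\delta>0$. There is a constant $C$ with the following property. For every $\eps>0$ there is a block $\phi$ on $[0,1]$ such that $|\phi|\le\eps$, $\E(\phi\cdot X-D)^*\le\delta$, and
\begin{equation}\label{eq:track}
\E\big(S^\pi(\phi)^*-C\big)^+\le\eps\quad\text{for every partition }\pi.
\end{equation}
\end{lemma}
\begin{proof}
Choose $R$ so that $\bar D=(D\wedge R)\vee(-R)$ satisfies $\E(D-\bar D)^*\le\delta/4$. Then choose an integer $q\ge2$ so that $\bar w=\sup_{|t-s|\le2/q}|\bar D_t-\bar D_s|$ has expectation at most $\delta/4$. For $1\le i<q$, let $\eta_i=\bar D_{i/q}-\bar D_{(i-1)/q}$, and let $\phi^i$ be a block on $[i/q,(i+1)/q]$ given by Lemma~\ref{lem:block} with a parameter $\eps'$. Put $\phi=\sum_i\eta_i\phi^i$.

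For $t\in[i/q,(i+1)/q]$, $i\ge1$, we have
$$
(\phi\cdot X)_t=\bar D_{(i-1)/q}+\eta_i(\phi^i\cdot X)_t+\sum_{j<i}\eta_j\big((\phi^j\cdot X)_1-1\big).
$$
The sum of the first two terms is within $\bar w+2R\eps'$ of $\bar D_t$. On $[0,1/q]$ we have $\phi\cdot X=0$ and $|\bar D|\le\bar w$. Therefore $\E(\phi\cdot X-D)^*\le\delta/2+2Rq\eps'$. Moreover, $|\phi|\le2R\eps'$, and with $C=8Rq$
$$
\big(S^\pi(\phi)^*-C\big)^+\le2R\sum_i\big(S^\pi(\phi^i)^*-4\big)^+.
$$
A small $\eps'$ gives the result.
\end{proof}

Fix a sequence $r_\ell\downarrow0$ with $r_\ell\ge3/\ell$; it may decrease arbitrarily slowly. Let $\Pi_\ell$ be the set of partitions with at most $\ell$ intervals and mesh at most $r_\ell$. Note that $\pi_j\in\Pi_{2^j}$. Any given sequence of non-random partitions with vanishing mesh is covered by a suitable choice of $(r_\ell)$.

\begin{theorem}\label{thm:process}
The following statements are equivalent.
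\begin{itemize}
\item[(i)] The process $X$ is everywhere wild.
\item[(ii)] For all continuous adapted processes $f$ and $Y$ with $Y_0=0$, and every $\eps\in(0,1)$, there is a continuous adapted process $\psi$ such that $|\psi-f|\le\eps$ and, for every $\delta>0$,
$$
\lim_{\ell\to\infty}\ \sup_{\pi\in\Pi_\ell}\pr\big((S^\pi(\psi)-Y)^*>\delta\big)=0.
$$
\item[(iii)] For every non-random continuous function $Y$ with $Y_0=0$ there is a continuous adapted $\psi$ such that $S_t^{\pi_j}(\psi)\to Y_t$ in probability for each $t$.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (ii) implies (iii). If $X$ is a $\Q$-semimartingale on $[a,b]$, where $a$ and $b$ may be taken dyadic, then every limit in (iii) is a $\Q$-semimartingale on $[a,b]$. A non-random function of infinite variation on $[a,b]$ is not one. So (iii) implies (i). It remains to derive (ii) from (i).

\emph{Step 1. The initial integrand.} Let $\tau_{-1}=\tau_0=0$ and $\tau_{k+1}=\inf\{t\ge\tau_k:|f_t-f_{\tau_k}|\ge\eps/4\}\wedge1$. On each non-degenerate interval $[\tau_k,\tau_{k+1}]$ put
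$$
\psi^0_t=f_{\tau_{k-1}}+\frac4\eps\,(f_{\tau_k}-f_{\tau_{k-1}})\max_{\tau_k\le s\le t}|f_s-f_{\tau_k}|.
$$
This process is continuous, adapted and of finite variation, and $|\psi^0-f|\le\eps/2$. Pass to an equivalent measure under which $X^*$, $Y^*$ and $(|\psi_0^0|+\Var\psi^0)X^*$ are integrable.

\emph{Step 2. Construction.} We define blocks $\psi^1,\psi^2,\dots$ and integers $1=\ell_0<\ell_1<\cdots$, and write $\Psi^k=\psi^0+\dots+\psi^k$. The blocks are added in stages, each stage consisting of finitely many of them.

At the start of stage $n\ge1$, let $\Psi$ be the sum of all terms defined so far, and put $D^n=Y-\Psi\cdot X$. Let $C_n$ be the constant of Lemma~\ref{lem:track} for $D=D^n$ and $\delta=2^{-n}$. The stage consists of $N_n$ blocks, where $N_n\ge2^nC_n$ is a positive integer. If $k$ is the next index in this stage, take $\phi^k$ from Lemma~\ref{lem:track}, for the same $D^n$ and $\delta$, with the parameter $\eps2^{-k-1}/\ell_{k-1}$. Set $\psi^k=\phi^k/N_n$. Then choose $\ell_k>\ell_{k-1}$ with
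\begin{equation}\label{eq:lk}
\E\big[w(r_{\ell_k})\Var\Psi^k\big]\le2^{-k},
\end{equation}
which is possible by dominated convergence.

Denote by $n(k)$ the stage to which $k$ belongs. By construction,
\begin{equation}\label{eq:terms}
|\psi^k|\le\eps2^{-k-1}/\ell_{k-1},\qquad S^\pi(\psi^k)^*\le2^{-n(k)}+R^\pi_k,
\end{equation}
where $R_k^\pi=(S^\pi(\phi^k)^*-C_{n(k)})^+$ has expectation at most $2^{-k}$. Hence $\psi=\sum_{k\ge0}\psi^k$ is continuous and adapted, and $|\psi-f|\le\eps$.

\emph{Step 3. The integrals $\Psi^k\cdot X$ converge to $Y$.} Put
$$
\Theta_n=N_n^{-1}\sum_{k:\,n(k)=n}(\phi^k\cdot X-D^n)^*,
$$
so that $\E\Theta_n\le2^{-n}$. If $k$ is the $i$th index of stage $n$, then $Y-\Psi^k\cdot X$ is uniformly within $\Theta_n$ of $(1-i/N_n)D^n$. In particular, $(D^{n+1})^*\le\Theta_n$. For $n(k)\ge2$ we obtain
$$
(Y-\Psi^k\cdot X)^*\le\Theta_{n(k)-1}+\Theta_{n(k)},
$$
which tends to zero almost surely and in $L^1$.

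\emph{Step 4. The Riemann sums converge to $Y$.} Let $k\ge1$, $\ell_k\le\ell<\ell_{k+1}$ and $\pi\in\Pi_\ell$. Split $\psi$ into $\Psi^k$, $\psi^{k+1}$ and $\sum_{j\ge k+2}\psi^j$. For the first part use \eqref{eq:sums}, and for the second one use \eqref{eq:terms}. The third part is bounded by $2^{-k-2}/\ell_{k+1}$, and its Riemann sum has at most $\ell<\ell_{k+1}$ terms. Altogether,
\begin{equation}\label{eq:final2}
\begin{aligned}
(S^\pi(\psi)-Y)^*\le{}&(\Psi^k\cdot X-Y)^*+w(r_{\ell_k})\Var\Psi^k\\
&+2^{-n(k+1)}+R^\pi_{k+1}+2^{-k}X^*.
\end{aligned}
\end{equation}
By Step 3 and \eqref{eq:lk}, the expectation of the right-hand side tends to zero as $k\to\infty$, uniformly in $\pi$.
\end{proof}

\begin{remark}\label{rem:forward}
The integrals constructed in Theorems \ref{thm:proper} and \ref{thm:process} are also forward integrals in the sense of Russo and Vallois \cite{rv}, that is, uniform limits in probability of
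$$
\frac1\delta\int_0^t\psi_s(X_{(s+\delta)\wedge1}-X_s)\,ds,\qquad\delta\to0.
$$
Indeed, up to an error of at most $2\psi^*w(\delta)$, this is the average over $u\in(0,\delta)$ of the Riemann sums along the grids $0,u,u+\delta,u+2\delta,\dots,1$. These grids belong to $\Pi_\ell$ with $\ell=\lceil1/\delta\rceil+1$. In \eqref{eq:final1} and \eqref{eq:final2} we may bound the mesh by a quantity independent of $u$. Then only the terms $R^\pi$ depend on $u$, and they are uniformly small in expectation. So both estimates survive the averaging.
\end{remark}

\subsection{When the Riemann sums converge almost surely}

Only the martingale term $\mu$ in our estimates is not controlled path by path. It can be handled for all dyadic partitions at once if the elementary integrals grow at a modest rate. Consider the following condition.
\begin{itemize}
\item[(G)] The paths of $X$ are H\"older continuous of some order $\gamma>0$. For all $a<b$ there are step integrands $G^q$, $q\ge2$, with $|G^q|\le1$ and $\Var G^q\le q$, such that $|\int_a^bG^q\,dX|/\log q\to\infty$ in probability.
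\end{itemize}
By the Bichteler--Dellacherie theorem, (G) implies that $X$ is everywhere wild.

\begin{theorem}\label{thm:as}
Under \textup{(G)}, the integrands in Theorem~\textup{\ref{thm:proper}(ii)} and Theorem~\textup{\ref{thm:process}(ii)} can be chosen so that, in addition, the dyadic sums $S^{\pi_j}(\psi)$ converge almost surely, uniformly on $[0,1]$.
\end{theorem}
\begin{proof}
We may suppose that the H\"older constant $|X|_\gamma$ is integrable. It suffices to show that the block in Lemma~\ref{lem:block} can be chosen so that also
\begin{equation}\label{eq:max}
\E\sup_j\big(S^{\pi_j}(\phi)^*-4\big)^+\le\eps.
\end{equation}
Indeed, \eqref{eq:track} then also holds with $\sup_j$ inside the expectation. So in both constructions $\sum_k\sup_jR_k^{\pi_j}<\infty$ a.s. The other terms in \eqref{eq:final1} and \eqref{eq:final2} are already controlled almost surely, and the assertion follows.

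In the proof of Lemma~\ref{lem:block}, keep the same $K$ and take
$$
\lambda=1/q,\qquad J=\lceil2\gamma^{-1}\log_2q\rceil,\qquad L=\Lambda(J+1),
$$
where $\Lambda\ge1$ is a constant and $q\to\infty$. We first check that \eqref{eq:div} still holds, although $L$ now depends on $\lambda$. Let $c=(a+b)/2$, and take $G^q$ from (G) for the interval $[a,c]$. Apply Lemma~\ref{lem:dom} with the stopping time $\min\set{n:\Gamma_n\ge L}\wedge m$. For large $q$, on the event $\set{\Gamma_m<L,\ \sigma_m=b-\lambda}$ we get
$$
\Big|\int_a^cG^q\,dX\Big|\le L+\mu(G^q)+6.
$$
By \eqref{eq:mart}, the right-hand side has expectation $O(\log q)$. By (G), the probability of this event tends to zero, and \eqref{eq:div} follows from \eqref{eq:m}. Hence all the conclusions of Lemma~\ref{lem:block} hold for large $q$.

For $j\le J$ we use \eqref{eq:excess}. By \eqref{eq:mart},
$$
L^{-1}\,\E\max_{0\le j\le J}\mu(\Phi^{\pi_j})\le9K\sqrt{(J+1)/L}=9K/\sqrt\Lambda.
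$$
For $j>J$ we use \eqref{eq:sums}, with $\Var\phi\le6q$ and $w(2^{-j})\le|X|_\gamma q^{-2}$. This gives $S^{\pi_j}(\phi)^*\le2+6|X|_\gamma/q$. Taking first $\Lambda$ and then $q$ large proves \eqref{eq:max}.
\end{proof}

\begin{example}\label{ex:fbm}
Let $X=B^H$ be an adapted fractional Brownian motion with $H\in(0,1)$, $H\ne1/2$. Divide $[a,b]$ into $n=\lfloor q/2\rfloor$ equal parts. On each part but the first, let $G^q$ be the sign of the increment of $B^H$ over the preceding part, and let $G^q=0$ elsewhere. By self-similarity, $\int_a^bG^q\,dB^H$ has the law of
$$
\Big(\frac{b-a}{n}\Big)^H\sum_{i=2}^n\zeta_i\sign\zeta_{i-1},
$$
where $(\zeta_i)$ is fractional Gaussian noise. This sequence is ergodic, and $\E[\zeta_2\sign\zeta_1]=\sqrt{2/\pi}\,(2^{2H-1}-1)\ne0$. So the integral is of order $q^{1-H}$, and (G) holds.

Consequently, for every continuous adapted $Y$ with $Y_0=0$ there is a continuous adapted $\psi$, as small as we like, such that almost surely
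$$
Y_t=\lim_{j\to\infty}\sum_{i=0}^{2^j-1}\psi_{i2^{-j}}\big(B^H_{(i+1)2^{-j}\wedge t}-B^H_{i2^{-j}\wedge t}\big)\quad\text{uniformly in }t.
$$
This is a pathwise integral in the sense of F\"ollmer \cite{follmer}.
\end{example}

\section{Discussion and applications}

\subsection{Examples of wild processes}

A continuous semimartingale with zero quadratic variation has finite variation. So a process which is H\"older continuous of order above $1/2$ is wild on $[a,b]$ if and only if its variation on $[a,b]$ is almost surely infinite. For the integrators with such regularity, this is the exact condition that takes the place of the small ball estimates of \cite{sv2,ms}.

For Gaussian processes, wildness obeys a zero--one law. The proof adapts the known argument that Gaussian semimartingales are quasimartingales \cite{stricker}. Let $\mathbb F^X$ denote the usual augmentation of the natural filtration of $X$.

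\begin{theorem}\label{thm:gauss}
Let $X$ be a centered Gaussian process. If it is not an $\mathbb F^X$-semimartingale on $[a,b]$, then it is wild on $[a,b]$.
\end{theorem}
\begin{proof}
If $g$ is centered Gaussian and $\pr(B)\ge c$, then $\E[|g|^p\ind B]\ge(c/2)^{p+1}\|g\|_2^p$ for $p=1,2$. Hence, for centered Gaussian variables $g_i$,
\begin{equation}\label{eq:gauss}
\pr\Big(\sum_i|g_i|^p\le R\Big)\ge c\quad\Longrightarrow\quad\sum_i\E|g_i|^p\le(2/c)^{p+1}R.
\end{equation}
Suppose that $X$ is a semimartingale on $[a,b]$ under $\Q=\pr(\cdot\mid A)$. For a non-random partition $(t_i)$ of $[a,b]$, put $d_i=X_{t_{i+1}}-X_{t_i}$ and $\beta_i=\E[d_i\mid\F^X_{t_i}]$. These variables are centered Gaussian under $\pr$. All bounds below are uniform in the partition.

The sums $\sum_id_i^2$ and $\sum_id_i\sign\beta_i$ are bounded in $\Q$-probability. By \eqref{eq:gauss}, $\sum_i\E d_i^2$ is bounded. So the martingale sums $\sum_i(d_i-\beta_i)\sign\beta_i$ are bounded in $L^2(\pr)$. By subtraction, $\sum_i|\beta_i|$ is bounded in $\Q$-probability. By \eqref{eq:gauss} again, $\sum_i\E|\beta_i|$ is bounded, and Rao's theorem makes $X$ an $\mathbb F^X$-semimartingale on $[a,b]$.
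\end{proof}

\begin{example}\label{ex:mixed}
Let $X=W+\alpha B^H$, where $W$ is a Wiener process independent of $B^H$, $\alpha\ne0$ and $H>1/2$, and let $\mathbb F=\mathbb F^X$. Cheridito \cite{cheridito1} proved that $X$ is not a semimartingale on $[0,1]$ if $H\le3/4$, and that its law is equivalent to the Wiener measure if $H>3/4$. By scaling and stationarity of increments, the first assertion holds on every interval. Thus every random variable is a Riemann integral of a continuous adapted process with respect to $X$ if and only if $H\le3/4$. The same threshold governs the representation of processes.
\end{example}

\subsection{Application to finance}

Let $X$ be the discounted price of a stock. A self-financing portfolio with initial capital $v$ and $\psi_t$ shares at time $t$ has the discounted value $v+\int_0^t\psi\,dX$. If $X$ is not a semimartingale, there are sequences of simple strategies which give a free lunch with vanishing risk \cite{ds,bsv}. For a wild price a single strategy does much more.

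\begin{theorem}\label{thm:hedge}
Let $X$ be wild at $1$. For every discounted claim $\xi\ge0$ and all $v,\eps>0$ there is a self-financing portfolio with initial capital $v$ and terminal value $\xi$ whose value is never negative, and whose stock position is continuous and bounded by $\eps$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:proper} to $\xi-v\ge-v$.
\end{proof}

By the It\^o formula, $X=\exp(X'+V)$ is wild wherever $X'$ is, for any continuous adapted $V$ of finite variation. So Theorem~\ref{thm:hedge} applies to the fractional Black--Scholes model with any $H\ne1/2$, where strong arbitrage was known from \cite{cheridito2,msv}. It also applies to the mixed model with $1/2<H\le3/4$, even when the investor observes only the price.

\subsection{Zero integral}

The work \cite{msv} grew out of the question whether a vanishing integral must have a vanishing integrand. A counterexample is given there, together with positive answers for two special classes of integrands.

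If $X$ is wild at $1$, neither boundedness nor continuity of the integrand helps. Take any non-zero block $\phi$ on $[0,1/2]$, and add to it the integrand given by Theorem~\ref{thm:proper} for $\xi=-(\phi\cdot X)_1$ and $a=1/2$.

If $X$ is everywhere wild, it does not even help to require that the integral vanish at all times. Theorem~\ref{thm:process} with $f=1$ and $Y=0$ gives an integrand with values in $[1-\eps,1+\eps]$ whose forward integral is identically zero. For $B^H$ the same is true of the pathwise integral along dyadic partitions. However, the answer becomes positive when all partitions are allowed.

\begin{theorem}\label{thm:zero}
Let $X$ be everywhere wild, and let $\psi$ be continuous, adapted and Riemann integrable. If $I=\int_0^\cdot\psi\,dX$ is a semimartingale, in particular if $I=0$, then $\psi=0$.
\end{theorem}
\begin{proof}
Otherwise there are $a<b$ and $\delta>0$ such that $A=\{\min_{[a,b]}|\psi|\ge\delta\}$ has positive probability. For a non-random partition $(t_i)$ of $[a,b]$ put
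$$
c_i=\psi_{t_i}(X_{t_{i+1}}-X_{t_i})-(I_{t_{i+1}}-I_{t_i}).
$$
We claim that $\sum_i\gamma_ic_i\to0$ in probability as the mesh tends to zero, uniformly over all $\F_{t_i}$-measurable $\gamma_i\in[-1,1]$.

First let $\gamma_i\in\set{0,1}$. Keep the intervals with $\gamma_i=1$. Divide each of the others, as well as $[0,a]$ and $[b,1]$, into $n$ equal parts. This gives a partition by stopping times. As $n\to\infty$, its Riemann sum at time $1$ converges in probability to $I_1+\sum_i\gamma_ic_i$. So in this case the claim follows from Riemann integrability.

Now let $\gamma_i\in[0,1]$. Take independent uniform variables $u_i$ on an auxiliary space, and put $\theta_i=\ind{\set{u_i\le\gamma_i}}$. By the first case and Fubini's theorem, $\sum_i\theta_ic_i\to0$ in probability on the product space. With $\gamma_i=1/2$, this shows that the sums of the $c_i$ with independent random signs tend to zero. The Paley--Zygmund inequality then gives $\sum_ic_i^2\to0$ in probability. For general $\gamma_i$ and fixed $\omega$, the variable $\sum_i\theta_ic_i$ has mean $\sum_i\gamma_ic_i$ and variance at most $\sum_ic_i^2$. This proves the claim for $\gamma_i\in[0,1]$, and by linearity for $\gamma_i\in[-1,1]$.

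Let $G$ be a step integrand on a non-random partition, with $|G|\le1$. Take a fine refinement $(t_i)$ of this partition on $[a,b]$. Put $\gamma_i=\delta G_{t_i}/\psi_{t_i}$ if $|\psi_{t_i}|\ge\delta$, and $\gamma_i=0$ otherwise. On $A$,
$$
\delta\int_a^bG\,dX=\sum_i\gamma_i(I_{t_{i+1}}-I_{t_i})+\sum_i\gamma_ic_i.
$$
The first sum is bounded in probability uniformly in $G$, since $I$ is a semimartingale. The second one is small by the claim. Hence $X$ is a semimartingale on $[a,b]$ under $\pr(\cdot\mid A)$, a contradiction.
\end{proof}

In particular, the restriction on the number of partition points in Theorem~\ref{thm:process} cannot be dropped, although it can be made arbitrarily mild.

\end{document}
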